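\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\e{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\def\unif{\mathrm{unif}}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Tauberian operators with closed range and large Euclidean kernels in $\ell_1^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\e>0$, the space $\ell_1^n$ has a Euclidean subspace of dimension at least $n^{1-\e}$ whose quotient embeds into $\ell_1^{Cn}$, with all constants depending only on $\e$. Dimension $n^{1-o(1)}$ is impossible with bounded constants. As an application, a subspace of $L_1$ of dimension at most $n$ can satisfy Grothendieck's theorem with a fixed constant and yet not factor through $L_1$ with constant less than $n^{1/2-\e}$.
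\end{abstract}

\section{Introduction}

An operator $T:X\to Y$ between Banach spaces is Tauberian if $T^{**}$ maps no point of $X^{**}\setminus X$ into $Y$. When $X$ is an $L_1$ space, this happens iff $T$ is $(r,N)$-Tauberian for some $r>0$ and $N$, meaning that among any $N$ disjoint unit vectors there is one with $\|Tx\|\ge r$ \cite[Lemma 1]{jnst}. Johnson, Nasseri, Schechtman and Tkocz \cite{jnst} produced a Tauberian operator on $L_1$ with infinite dimensional kernel. They started from the sparse matrices of \cite{bgiks}, which are uniformly Tauberian on $\ell_1^n$ and have kernels of dimension proportional to $n$.

Their construction does not control $\dist(x,\ker T)$ by $\|Tx\|$; that is, it does not give closed range. To ask for closed range is to ask for a reflexive subspace $R$ of $L_1$ such that $L_1/R$ embeds into $L_1$. Gonz\'alez and Mart\'inez-Abej\'on \cite{gm} showed that this fails for some copy of $\ell_2$, and asked about the span of the Rademacher functions. Nasseri \cite{nas} recently proved that the Rademacher quotient does embed. In finite dimensions his theorem gives a Euclidean subspace $E\subset\ell_1^n$ of dimension about $\log n$ such that $\ell_1^n/E$ embeds into $L_1$ with bounded distortion. As far as we know, no larger such subspace was known. If the condition on the quotient is dropped, the dimension can be proportional to $n$, by Kashin's theorem \cite{kas}.

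We determine how large $E$ can be, on the scale of powers of $n$. The main result, Theorem \ref{main}, is that $\dim E$ can be $n^{1-\e}$ for every $\e>0$. The embedding of the quotient is given by a uniformly Tauberian matrix with boundedly many entries in each row and column. Theorem \ref{upper} shows that this is best possible: always $\dim E\le c^{-1}n^{1-c}$, where $c>0$ depends only on the two distortions. In particular, the quotients by Kashin subspaces never embed uniformly into $L_1$.

These statements have a reading in coding theory. A Euclidean section is a real analogue of a code with good distance. A sparse matrix with $\|Tx\|_1\approx\dist(x,E)$ is the analogue of a local test; see \cite{gvz} for the relation between testability and $\ell_1$ embeddings of binary quotients. Over finite fields there are locally testable codes of constant rate and distance \cite{dellm,pk}. In the Euclidean analogue, rate $n^{-\e}$ is attainable and constant rate is not.

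Our subspace consists of the coordinates of a vector in a small family of orthonormal bases. That it is Euclidean follows by alternating unbiased bases with extractors, as in Indyk \cite{ind} and Fawzi, Hayden and Sen \cite{fhs}. The new feature is that the bases are the vertices of an expander, and neighboring bases differ by a sparse matrix whose blocks vary algebraically. As in \cite{nas}, the $L_1$ estimate then comes from a spectral gap and a tail estimate. The tail estimate there rests on hypercontractivity. Ours rests on a Kakeya type inequality over finite fields.

\section{The examples}

Let $q\ge17$ be a prime, $\F=\F_q$, and $\chi(t)=e^{2\pi it/q}$. For a symmetric $m\times m$ matrix $Q$ over $\F$, define a unitary operator $U_Q$ on $\ell_2(\F^m)$ by
$$\widehat{U_Qf}(\xi)=\chi(\xi\cdot Q\xi)\hat f(\xi).$$
We use three elementary facts.
\begin{itemize}
\item $U_QU_{Q'}=U_{Q+Q'}$.
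\item If $Q$ is invertible, all entries of $U_Q$ have modulus $q^{-m/2}$ (Gauss sums).
\item If $\iota$ is an injective linear map defined on $\F^m$, then $U_{\iota Q\iota^t}$ acts on each coset of $\iota\F^m$ as $U_Q$. In particular, if $\ran Q$ lies in a subspace $H$, then $U_Q$ is convolution with a function supported on $H$, and acts unitarily on each coset of $H$.
\end{itemize}

The first lemma supplies pseudorandom matrices that change by bounded rank along the edges of an expander. The generators and the proof of the spectral gap come from \cite{dj,ej}; see also \cite{ko}.

\begin{lm}\label{seed}
Let $4\mid d$. There are a set $V$ with $q^{23d}/2\le|V|\le q^{23d}$, permutations $v\mapsto\tau v$ of $V$ indexed by $\tau\in\F^{12}$, symmetric $d\times d$ matrices $B_v$, and $d\times48$ matrices $h_v$, such that
\begin{enumerate}
\item[(a)] $|\E_v\,\chi(\eta\cdot B_v\xi)|\le2q^{-2d}$ for all nonzero $\xi,\eta\in\F^d$;
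\item[(b)] $\|\E_\tau\phi(\tau\,\cdot)\|_2\le10q^{-1/2}\|\phi\|_2$ for every $\phi:V\to\mathbb C$ of mean zero;
\item[(c)] $\ran(B_{\tau u}-B_u)\subset\ran h_{\tau u}$ for all $\tau$ and $u$;
\item[(d)] for fixed $u$, the entries of $B_{\tau u}$ and $h_{\tau u}$ are polynomials in $\tau$ of degree at most $24$.
\end{enumerate}
\end{lm}
\pf Identify $\F^d$ with the field $\K=\F[\theta]$ of order $q^d$. Let $\pi$ be the projection onto the span of $1,\theta,\dots,\theta^{d/4-1}$ that kills $\theta^{d/4},\dots,\theta^{d-1}$. Elements of $\K$ also denote multiplication operators. Let $V$ be the set of pairs $v=(\rho,\gamma)$ of a row and a column in $\K^{12}$ with $\rho\gamma=1$, so that $|V|=(q^{12d}-1)q^{11d}$. Put
$$A_v=\sum_{a=1}^{12}\rho_a\pi\gamma_a,\qquad \eta\cdot B_v\xi=\tr(\xi A_v\eta+\eta A_v\xi),$$
where $\tr:\K\to\F$ is the trace.

For (a), let $R_c=\xi\pi\eta+\eta\pi\xi-c$ for $c\in\K$. If $c\ne0$, its rank is at least $d/2$. If $\xi y\in\ran\pi$, then $R_0y=\xi(\pi+1)(\eta y)$. Since $\pi+1$ is invertible, $R_0$ has rank at least $d/4$. Expanding the condition $\rho\gamma=1$ in characters gives
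$$\Big|\sum_{v\in V}\chi(\eta\cdot B_v\xi)\Big|\le q^{-d}\sum_{c\in\K}\big(q^d|\ker R_c|\big)^{12}\le q^{21d}.$$

The group $SL_{12}(\K)$ acts transitively on $V$ by $g(\rho,\gamma)=(\rho g^{-1},g\gamma)$. With $e_{ab}$ the matrix units and $t\in\F$, let $x_a(t)=I+te_{a,a+1}$ for $a<12$, and let $x_{12}(t)=I+t\theta e_{12,1}$. Define $\tau v=g_\tau v$, where $g_\tau=x_1(\tau_1)\cdots x_{12}(\tau_{12})$.

The matrices $x_a(t)$ generate $SL_{12}(\K)$. Indeed, let $\Lambda_{ab}$ be the additive group of those $y$ for which $I+ye_{ab}$ is in the generated group. Commutators give $\Lambda_{ab}\Lambda_{bc}\subset\Lambda_{ac}$ for distinct $a,b,c$. Hence $1\in\Lambda_{ab}$ if $a<b$, and $\theta\in\Lambda_{ab}$ if $a>b$. Going around a cyclically ordered triangle $b,c,c'$ that avoids $a$, we get $\theta\Lambda_{ab}\subset\Lambda_{ab}$. So $\Lambda_{ab}=\K$.

Let $\Pi_a$ be the orthogonal projection onto the functions invariant under $x_a(\F)$, and let $\Delta_a=I-\Pi_a$. If $a\not\equiv b\pm1$ mod $12$, then $\Pi_a$ and $\Pi_b$ commute. Otherwise the two subgroups generate a Heisenberg group of order $q^3$. An irreducible representation of this group either is one dimensional, or makes $\Pi_a$ and $\Pi_b$ the projections onto two unit vectors with inner product $q^{-1/2}$. Therefore $\|[\Pi_a,\Pi_b]\|\le q^{-1/2}$, and the nonzero spectrum of $\Delta_a+\Delta_b$ is at least $1-q^{-1/2}$. The latter means that
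$$\Delta_a\Delta_b+\Delta_b\Delta_a\ge-q^{-1/2}(\Delta_a+\Delta_b).$$
So $\Delta=\sum\Delta_a$ satisfies $\Delta^2\ge(1-2q^{-1/2})\Delta$. Its kernel consists of the constants, and hence $\Delta\ge1/2$ on functions of mean zero. The function in (b) is $\psi=\Pi_{12}\cdots\Pi_1\phi$. Moving $\Delta_a$ next to $\Pi_a$ costs at most two commutators, so $\|\Delta_a\psi\|_2\le2q^{-1/2}\|\phi\|_2$. Thus
$$\|\psi\|_2^2\le2\sum_a\|\Delta_a\psi\|_2^2\le96q^{-1}\|\phi\|_2^2.$$

For (c), write $v=\tau u=(\rho,\gamma)$ and $g=g_\tau$. Then
$$A_u-A_v=\rho\,[g,\pi]\,g^{-1}\gamma=\rho\,g\,[\pi,g^{-1}]\,\gamma.$$
The entries of $g$ and $g^{-1}$ lie in $\F+\F\theta$. So the entries of both commutators are scalar multiples of $[\theta,\pi]$, which has rank at most $2$. It follows that $(B_u-B_v)\xi=0$ whenever, for all $a$,
$$[\theta,\pi](\gamma_a\xi)=0\quad\text{and}\quad\tr(\xi\rho_az)=0\ \text{ for all }z\in\ran[\theta,\pi].$$
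These conditions are given by $48$ linear forms in $\xi$ that depend linearly on $v$. Take these forms as the columns of $h_v$. Then (c) holds because $B_u-B_v$ is symmetric. Finally, (d) holds because $\tau u$ has degree at most $12$ in $\tau$, and $B_v$ is quadratic in $v$. \qed

Call $B=B_v$, with $v$ uniformly distributed, a {\em basic matrix} of order $d$. By (a), if $\xi\ne0$, then the first $j$ coordinates of $B\xi$ take any given value with probability at most $q^{-j}+2q^{-2d}$. Summing over the lines in $\F^d$, we get for an independent copy $B'$ that
\begin{equation}\label{sing}
\Pr(B-B'\text{ is singular})\le2/q.
\end{equation}

A {\em formula of length at most $b$} is a random matrix that is a sum of at most $b$ products of at most $b$ factors. Each factor is either a fixed rectangular matrix or a member of a list of at most $b$ independent basic matrices. Members of the list may be used repeatedly. The {\em cost} of the formula is the sum of the orders of the matrices in the list. Sums, products, transposes and block matrices of formulas are formulas, with length bounded in terms of the given lengths and the number of blocks.

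For a measure $\mu$ on a finite set, put
$$\ex_k(\mu)=\sum_y(\mu(y)-q^{-k})_+,$$
which increases with $k$. We write $Z\mu$ for the image of $\mu$ under a map $Z$. In the next two lemmas, $o(1)$ tends to $0$ as $q\to\infty$. It is uniform in $d$, which is always a multiple of $4$, and in the functions and measures involved.

We need an extractor that is a formula of small cost. The proof follows the block source method of Nisan and Zuckerman \cite{nz}, with a merger as in \cite{dw} and the leftover hash lemma \cite{ill}.

\begin{lm}\label{extractor}
Let $s\ge8$ be a power of $2$, let $32s\mid r$, and let $m=rd$. There is a formula $Z:\F^m\to\F^{m/64}$, of length bounded in terms of $r$ and of cost at most $m/s+s^2d/2$, such that every probability $\mu$ on $\F^m$ satisfies
$$\E\|Z\mu-\unif\|_1\le s\,\ex_{m/3}(\mu)+o(1).$$
\end{lm}
\pf Let $B$ be basic of order $d$. On $\F^n\times\F^n$, where $d\mid n$, consider the map $S(y_1,y_2)=y_1+(B\oplus\dots\oplus B)y_2$. Given a probability $\mu$, let $\nu=\min(\mu,q^{-k})$. Let $W_S$ be the union of the fibers of $S$ that have $\nu$-measure greater than $q^{1-k/2}$. There are at most $q^{k/2-1}$ such fibers. If $S'$ is an independent copy and $B-B'$ is invertible, then a fiber of $S$ meets a fiber of $S'$ in one point. By Cauchy--Schwarz and \eqref{sing},
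$$(\E\,\nu(W_S))^2\le\E\,\nu(W_S\cap W_{S'})\le2/q+q^{-2}.$$
Hence $\E\ex_{k/2-1}(S\mu)\le\ex_k(\mu)+o(1)$. Composing $\log_2s$ independent maps of this kind gives a formula $S:\F^m\to\F^{m/s}$ with
\begin{equation}\label{merge}
\E\ex_{k/s-2}(S\mu)\le\ex_k(\mu)+o(1).
\end{equation}

Next let $J$ consist of the first $j=m/(8s)$ rows of a basic matrix of order $m/s$. Let $\mu$ be a probability on $\F^{m/s}$, and let $\nu=\min(\mu,q^{-j-1})$ have total mass $p$. Counting collisions gives
$$\E\|J\nu\|_2^2\le q^{-j-1}+p^2(q^{-j}+2q^{-2m/s}).$$
So $\E\|J\nu-p\cdot\unif\|_1^2\le3/q$, and therefore
\begin{equation}\label{hash}
\E\|J\mu-\unif\|_1\le2\ex_{j+1}(\mu)+o(1).
\end{equation}

Put $Z=(JS_1,\dots,JS_{s/8})$, where the $S_i$ are copies of $S$, independent of each other and of $J$. Its cost is at most $m/s+(s/8)d\log_2s$. Let $y$ have law $\mu$, and fix $S_1,\dots,S_{i-1}$. The vector $w=(S_1y,\dots,S_{i-1}y)$ takes at most $q^{m/8}$ values. Those of probability less than $q^{-m/8-1}$ have total probability at most $1/q$. Since $m/3-m/8-1\ge m/5$, the conditional laws $\mu_w$ of $y$ satisfy
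$$\E_w\ex_{m/5}(\mu_w)\le\ex_{m/3}(\mu)+1/q.$$
Since $m/(5s)-2\ge j+1$, \eqref{merge} and \eqref{hash} give
$$\E\,\E_w\|JS_i\mu_w-\unif\|_1\le2\ex_{m/3}(\mu)+o(1).$$
For fixed matrices, the first $i-1$ blocks of $Zy$ are a function of $w$. So replacing the $i$th block by an independent uniform vector changes the law of the first $i$ blocks by at most this amount, on average. Now sum over $i$. \qed

Say that a symmetric formula $Q$ of order $m$ is {\em flat} if
$$\E\ex_{m-1}(|U_Qf|^2)=o(1)\qquad\text{for all unit vectors }f\in\ell_2(\F^m).$$
Strictly speaking, this is a property of a family of formulas indexed by $q$ and $d$.

\begin{lm}\label{flat}
For every $\e>0$ there are $r$ and $b$, independent of $q$ and $d$, and a flat formula of order $m=rd$ that has length at most $b$ and cost at most $\e m$.
\end{lm}
\pf First, a basic matrix $B$ of order $m$ is flat. To see this, normalize the Fourier transform of $f$ to be unitary, and put
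$$\mathcal A(\xi,z)=\sum_\eta\hat f(\eta+\xi)\overline{\hat f(\eta)}\chi(\eta\cdot z).$$
Then $\sum_{\xi,z}|\mathcal A(\xi,z)|^2=q^m$. The characteristic function of $\mu=|U_Bf|^2$ has modulus $|\mathcal A(\xi,2B\xi)|$ at $\xi$. For $\xi\ne0$, the vector $2B\xi$ takes each value with probability at most $2q^{-m}$. So $\E\sum\mu(x)^2\le3q^{-m}$, and $\E\ex_{m-1}(\mu)\le3/q$.

Second, let $Q_1=B\oplus\dots\oplus B$ have order $m=rd$, where $B$ is basic of order $d$. We claim that
\begin{equation}\label{uncertain}
\E\ex_{m/3}(|U_{Q_1}f|^2)=o(1)
\end{equation}
for unit vectors $f$. Let $W=\{|U_{Q_1}f|^2>q^{-m/3}\}$, so that $|W|\le q^{m/3}$, and let $g=U_{Q_1}^{-1}1_WU_{Q_1}f$. The left side of \eqref{uncertain} is at most $\E\langle g,f\rangle\le\|\E g\|_2$. If $g'$ is an independent copy and $B-B'$ is invertible, then $|\langle g,g'\rangle|\le q^{m/3}q^{-m/2}$. Hence $\|\E g\|_2^2\le2/q+q^{-m/6}$, which proves the claim.

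Now let $Q$ be flat of order $m=rd$, with $r$ and $s$ as in Lemma \ref{extractor}. Take $Q$, $Q_1$ and $Z$ independent. Define maps $\F^m\to\F^{m/64}\times\F^m$ by $\iota_0y=(0,y)$ and $\iota y=(Zy,y)$. We show that
$$Q'=\iota_0Q_1\iota_0^t+\iota Q\iota^t$$
is flat. It has order $m'=65m/64$, and its cost exceeds that of $Q$ by at most $m/s+s^2d$.

For a unit vector $f$, put
$$g(x,\cdot)=U_{Q_1}f(x,\cdot),\qquad g_z(y)=g(z+Zy,y),\qquad p(z)=\|g_z\|_2^2.$$
Then $p$ is the law of $x-Zy$ when $(x,y)$ has law $|g|^2$. The law of $x$ does not depend on $Q_1$ or $Z$. Conditioning on $x$ and using \eqref{uncertain} and Lemma \ref{extractor}, we get $\E\|p-\unif\|_1=o(1)$. Moreover,
$$U_{Q'}f(z+Zy,y)=U_Qg_z(y).$$
So $|U_{Q'}f|^2$ takes the values $p(z)\mu_z(y)$, where $\mu_z=|U_Qg_z|^2/p(z)$ when $p(z)\ne0$. For nonnegative numbers we have $(p\mu-p_0\mu_0)_+\le p(\mu-\mu_0)_++(p-p_0)_+\mu$. Therefore
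$$\ex_{m'-1}(|U_{Q'}f|^2)\le\sum_zp(z)\ex_{m-1}(\mu_z)+\|p-\unif\|_1.$$
Since $Q$ is flat and independent of $g_z$, the expectation of the right side is $o(1)$.

Start with a basic matrix of order $r_0d$, where $32s\cdot64^L$ divides $r_0$, and apply this step $L$ times. We reach a flat formula of order $m=(65/64)^Lr_0d$ and cost at most
$$(64/65)^Lm+Lm/s+Ls^2d.$$
This is at most $\e m$ if we choose first $L$, then $s$, and then $r_0$ large enough. \qed

The last ingredient is a form of the Kakeya inequality for curves of Ellenberg, Oberlin and Tao \cite{eot}. We give a direct proof by Dvir's method \cite{dvir}, counting monomials as in \cite{nw}. What matters is that the constant does not depend on $q$.

\begin{lm}\label{kakeya}
Let $\ell,n,b\ge1$, $S\subset\F^\ell\times\F^n$, $Z\subset\F^n$ and $\tau_0\in\F^\ell$. Suppose that for each $z\in Z$ there is a polynomial map $\gamma:\F^\ell\to\F^n$ of degree at most $b$ such that $\gamma(\tau_0)=z$, and $(\tau,\gamma(\tau))\in S$ for at least half of all $\tau$. Then
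$$|Z|\le(4\ell)^\ell(4nb)^n\,q^{-\ell}|S|.$$
\end{lm}
\pf Order the monomials in $n$ variables by the graded lexicographic order. Call a monomial standard if, as a function on $Z$, it is not a linear combination of smaller ones. There are $|Z|$ standard monomials, and they are linearly independent on $Z$. Their exponents are less than $q$, and their divisors are standard. Divide all exponents by $4nb$ and round down. This produces at least $|Z|/(4nb)^n$ standard monomials of degree less than $q/(4b)$. Let $\mathcal P$ be their span.

The polynomials
$$P(\tau,z)=\sum_{0\le\kappa_i\le q/(4\ell)}(\tau-\tau_0)^\kappa p_\kappa(z),\qquad p_\kappa\in\mathcal P,$$
form a space of dimension at least $(q/4\ell)^\ell|Z|/(4nb)^n$. If the lemma fails, a nonzero such $P$ vanishes on $S$. For $z\in Z$ and its map $\gamma$, the polynomial $P(\tau,\gamma(\tau))$ has degree less than $q/2$ and vanishes at half of all points. By the Schwartz--Zippel lemma it is zero. Let $j$ be the least degree of a $\kappa$ with $p_\kappa\ne0$. The homogeneous part of degree $j$ in $\tau-\tau_0$ shows that $p_\kappa(z)=0$ whenever $|\kappa|=j$. This holds for all $z\in Z$, which contradicts linear independence. \qed

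\begin{thm}\label{main}
For every $\e>0$ there is a constant $C$ with the following property. For every $n$ there is an operator $T:\ell_1^n\to\ell_1^{n'}$, with $n'\le Cn$ and with at most $C$ nonzero entries in each row and column, whose kernel $E$ satisfies
\begin{enumerate}
\item[(i)] $\dim E\ge n^{1-\e}$;
\item[(ii)] $\sqrt n\,\|x\|_2\le C\|x\|_1$ for all $x\in E$;
\item[(iii)] $C^{-1}\dist(x,E)\le\|Tx\|_1\le\dist(x,E)$ for all $x\in\ell_1^n$.
\end{enumerate}
This holds for real and for complex scalars.
\end{thm}
\pf We first work with complex scalars and special values of $n$.

\medskip\noindent{\em The operator.}
Take a flat formula of order $m=rd$ and cost at most $\e m/23$. Let $V$ be the product of the sets from Lemma \ref{seed} that belong to its basic matrices, so that $|V|\le q^{\e m}$. Write $Q_v$ for the value of the formula at $v\in V$, and put $U_v=U_{Q_v}$. The permutations in Lemma \ref{seed}, applied with separate parameters in the factors, give permutations $v\mapsto\tau v$ of $V$ indexed by $\tau\in\F^\ell$. They still satisfy (b). Put $\lambda=10q^{-1/2}$.

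Let $v=\tau u$, and let $A^1\cdots A^k$ be one of the products in the formula. Then
$$A^1_v\cdots A^k_v-A^1_u\cdots A^k_u=\sum_iA^1_v\cdots A^{i-1}_v(A^i_v-A^i_u)A^{i+1}_u\cdots A^k_u.$$
For each basic factor $A^i$, multiply its matrix from Lemma \ref{seed}(c) on the left by $A^1_v\cdots A^{i-1}_v$. Placing all the resulting matrices side by side gives a matrix $h_v$, depending only on $v$, with
$$\ran(Q_{\tau u}-Q_u)\subset H_{\tau u},\qquad\text{where }H_v=\ran h_v.$$
There is an integer $b\ge\ell$, depending only on $\e$, such that $h_v$ has at most $b$ columns and $h_{\tau u}$ is a polynomial in $\tau$ of degree at most $b$. Put $D=q^b$. The operator $R_{\tau,u}=U_uU_{\tau u}^{-1}$ acts unitarily on each coset of $H_{\tau u}$. It is convolution with a function of $\ell_1$ norm at most $D^{1/2}$.

Give $\Omega=V\times\F^m$ and $\F^\ell\times\Omega$ their uniform probabilities. For a function $F$ on $\Omega$, write $F_v=F(v,\cdot)$. Define
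\begin{gather*}
E=\{F:\ F_v=U_vf\text{ for some }f\text{ and all }v\},\\
TF(\tau,u,\cdot)=R_{\tau,u}F_{\tau u}-F_u,\qquad (MF)_u=\E_\tau R_{\tau,u}F_{\tau u}.
\end{gather*}
Then $\dim E=q^m$ and $|\Omega|\le q^{(1+\e)m}$. The operator $T$ vanishes on $E$, and its $L_1$ norm is at most $1+D^{1/2}$. The numbers of entries in its rows and columns are bounded in terms of $D$. The operator $M$ has norm at most $D^{1/2}$ on $L_1$ and on $L_\infty$, and $\|MF-F\|_1\le\|TF\|_1$.

Let $P$ be the orthogonal projection onto $E$. The unitary substitution $F_v\mapsto U_v^{-1}F_v$ turns $M$ into averaging over $\tau$, and $P$ into averaging over $V$. So
\begin{equation}\label{gap}
\|M^j-P\|_{L_2\to L_2}\le\lambda^j\qquad(j\ge1).
\end{equation}

Flatness says that $\E(|F|^2-q)_+\le\alpha$ for $F\in E$ with $\|F\|_2=1$, where $\alpha=\alpha(q)\to0$. Hence
\begin{equation}\label{euclid}
(1-\alpha)\|F\|_2\le\sqrt q\,\|F\|_1\qquad(F\in E).
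\end{equation}
It also follows that $\|P1_W\|^2=\|1_WP\|^2\le\alpha+q\Pr(W)$ for $W\subset\Omega$. Put $\delta=\lambda+(\alpha+1/q)^{1/2}$, which tends to $0$ as $q\to\infty$. Then
\begin{equation}\label{small}
\|MF\|_2\le\delta\|F\|_2\qquad\text{if }\Pr(F\ne0)\le q^{-2}.
\end{equation}

It remains to bound $\|TF\|_1$ from below by a multiple of $\dist(F,E)$, with a constant independent of $d$.

\medskip\noindent{\em The use of Lemma \ref{kakeya}.}
Let $S\subset\Omega$ be such that each section $S_v$ is a union of cosets of $H_v$. Put
$$Y_u=\{y:\ y\in S_{\tau u}\text{ for at least half of all }\tau\}.$$
We claim that there is $C_1\ge1$, depending only on $b$, such that
\begin{equation}\label{cover}
\Pr\{(\tau,u,x):\ x\in Y_u+H_{\tau u}\}\le C_1\Pr(S).
\end{equation}
Fix $u$ and $\tau_0$. The columns of the coefficients of the polynomial $h_{\tau u}$ lie in a nonzero subspace $H^*$ of dimension at most $b(b+1)^b$. Every point of $Y_u+H_{\tau_0u}$ has the form $\gamma(\tau_0)$, where $\gamma(\tau)=y+h_{\tau u}z$ and $y\in Y_u$. The map $\gamma$ takes values in $y+H^*$, and $\gamma(\tau)\in S_{\tau u}$ whenever $y\in S_{\tau u}$. Apply Lemma \ref{kakeya} in each coset of $H^*$ and add the results. This gives
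$$|Y_u+H_{\tau_0u}|\le C_1\E_\tau|S_{\tau u}|.$$
Averaging over $u$ and $\tau_0$ proves \eqref{cover}.

Put $K=4C_1$ and $\beta=1/(8b)$. We now fix $q$, depending only on $\e$, so large that
\begin{equation}\label{choice}
\alpha\le1/2,\qquad72\delta^2K/\beta\le1/4,\qquad\lambda q^{1/4}\le1/2.
\end{equation}

\medskip\noindent{\em The tail estimate.}
Let $\|F\|_1=1$ and $\eta=\|TF\|_1$. Define
\begin{align*}
a(v,x)&=\Big(\E_{y\in x+H_v}|F(v,y)|^2\Big)^{1/2},\\
w(u,x)&=\max\{|TF(\tau',u,y)|:\ \tau,\tau'\in\F^\ell,\ y\in x+H_{\tau u}\}.
\end{align*}
Then $|F|\le D^{1/2}a$, $\|a\|_1\le D$ and $\|w\|_1\le D^3\eta$. Put $p(t)=\Pr(a>t)$, $t_0=q^2D$ and $t_1=6Dt_0$. Note that $p(t_0)\le q^{-2}$.

Fix $t\ge t_1$. Take $S=\{a>Kt\}$, and split
$$1_{S^c}F=F'+F'',\qquad F'=1_{\{a\le t_0\}}F.$$
Then $|MF'|\le Dt_0$. By \eqref{small},
$$\|MF''\|_2^2\le\delta^2\,\E\,a^21_{\{a\le Kt\}}.$$
The section $S_{\tau u}$ is a union of cosets of $H_{\tau u}$, so its indicator commutes with $R_{\tau,u}$. Therefore
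$$M(1_{S^c}F)(u,y)=\E_\tau\,1_{S^c}(\tau u,y)\big(F(u,y)+TF(\tau,u,y)\big).$$
For $y\notin Y_u$, the coefficient of $F(u,y)$ here exceeds $1/2$, and so
$$|F(u,y)|\le2|MF''(u,y)|+2Dt_0+2\max_\tau|TF(\tau,u,y)|.$$

By unitarity, $a(\tau u,x)$ is the quadratic mean of $F_u+TF(\tau,u,\cdot)$ over the coset $x+H_{\tau u}$. If $x\notin Y_u+H_{\tau u}$, this coset misses $Y_u$, and we obtain
$$a(\tau u,x)\le2\Big(\E_{y\in x+H_{\tau u}}|MF''(u,y)|^2\Big)^{1/2}+t/3+3w(u,x).$$
Choose $(\tau,u,x)$ at random, so that $(\tau u,x)$ is uniform on $\Omega$. By \eqref{cover} and Chebyshev's inequality,
\begin{equation}\label{levels}
p(t)\le C_1p(Kt)+\Pr(w>t/9)+36\delta^2t^{-2}\,\E\,a^21_{\{a\le Kt\}}\qquad(t\ge t_1).
\end{equation}

For $N\ge1$, let $\omega(t)=\min(t,N)^{1-\beta}$ and $I=\int_0^\infty p(t)\omega(t)\,dt$. The integral is finite because $\Omega$ is finite. The function $\omega$ is increasing and concave, and $\omega(t)/t^{1-\beta}$ is nonincreasing. Hence
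$$\E\,a\omega(a)\le2I,\qquad\int_0^\infty p(Kt)\omega(t)\,dt\le\frac IK,\qquad\int_s^\infty\frac{\omega(t)}{t^2}\,dt\le\frac{\omega(s)}{\beta s}.$$
Integrate \eqref{levels} against $\omega$, using $p\le1$ for $t<t_1$ and the last inequality with $s=a/K$. This gives
$$I\le t_1^2+\frac{C_1}{K}I+9N^{1-\beta}D^3\eta+\frac{72\delta^2K}{\beta}I.$$
By \eqref{choice}, the two terms with $I$ on the right add up to at most $I/2$. We conclude that
\begin{equation}\label{tail}
\eta\le N^{\beta-1}\quad\Longrightarrow\quad\E\,a\omega(a)\le C_2:=4t_1^2+36D^3.
\end{equation}

\medskip\noindent{\em Closed range.}
Let $N=D^{4j}$, so that $N^{\beta-1}\le D^{-2j}$ and $N^{\beta/2}=q^{j/4}$. Suppose that $\eta\le N^{\beta-1}$. Split $F=G+G'$, where $G=1_{\{a\le N\}}F$. By \eqref{tail},
$$\|G'\|_1\le C_2N^{\beta-1},\qquad\|G\|_2^2\le C_2N^\beta.$$
Now
$$F-PG=(F-M^jF)+M^jG'+(M^j-P)G.$$
Together with \eqref{gap} and \eqref{choice}, this yields
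$$\dist(F,E)\le jD^j\eta+D^j\|G'\|_1+\lambda^j\|G\|_2\le(j+C_2)D^{-j}+C_2^{1/2}2^{-j}.$$
Fix $j$, depending only on $\e$, so that the right side is less than $1$. Then $\|F\|_1=\dist(F,E)=1$ forces $\|TF\|_1>N^{\beta-1}$. By homogeneity, and since $T$ vanishes on $E$,
$$\|TF\|_1\ge N^{\beta-1}\dist(F,E)\qquad\text{for all }F.$$
In particular, $\ker T=E$.

\medskip
After rescaling $T$ we have (iii) for $n=|\Omega|$. Also (ii) follows from \eqref{euclid}, and $\dim E\ge n^{1/(1+\e)}$. For real scalars, identify $\mathbb C^n$ with $\mathbb R^{2n}$. As $d$ runs through the multiples of $4$, consecutive values of $|\Omega|$ have bounded ratios. For a general large $n$, use the largest example that fits, let $E$ vanish on the remaining coordinates, and let $T$ be the identity there. Since $1/(1+\e)>1-\e$, (i) holds. For the finitely many small $n$, take $T=0$ and enlarge $C$. \qed

These operators are uniformly Tauberian. Indeed, among $N\ge4C^2$ disjoint unit vectors there is one, say $x$, whose support has at most $n/(4C^2)$ points. By (ii), no vector of $E$ has more than half of its $\ell_1$ norm on that support. So $\dist(x,E)=1$ and $\|Tx\|_1\ge1/C$.

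\begin{co}\label{gt}
For every $\e>0$ there is $C$ such that, for all large $n$, there is a subspace $X$ of $\ell_1^{Cn}$ with $\dim X\le n$ that has the following two properties. Every operator $u:X\to\ell_2$ has $1$-summing norm at most $C\|u\|$. Every factorization of the identity of $X$ through an $L_1$ space has norm at least $n^{1/2-\e}$.
\end{co}
\pf Let $X$ be the range of the operator in Theorem \ref{main}, which is uniformly isomorphic to $\ell_1^n/E$. By a theorem of Kisliakov and Pisier \cite[Chapter 6]{pis}, the quotient of an $L_1$ space by a subspace of type $2$ has the first property, with a constant that depends only on the type $2$ constant.

Suppose that the identity of $\ell_1^n/E$ factors through an $L_1$ space with norm $\gamma$. By the lifting property of $L_1$ spaces, the quotient map has a right inverse of norm at most $2\gamma$. So there is a projection from $\ell_1^n$ onto $E$ of norm at most $1+2\gamma$. By Grothendieck's theorem and (ii), its $2$-summing norm is $O(1+\gamma)$. That norm is at least the $2$-summing norm of the identity of $E$, which is $(\dim E)^{1/2}\ge n^{(1-\e)/2}$. \qed

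The exponent $1/2$ in Corollary \ref{gt} cannot be increased, since $X$ is $\sqrt n$-complemented by the Kadec--Snobar theorem.

\section{The upper bound}

We use two standard facts about summing operators \cite{djt}: Pietsch's domination theorem, and the little Grothendieck theorem, which says that every operator $u:\ell_\infty^n\to\ell_2$ has $2$-summing norm at most $2\|u\|$. The idea is to find a change of density for which $T$ has a spectral gap. The gap then forces $E$ to contain localized vectors.

\begin{thm}\label{upper}
For every $C$ there is $c>0$ with the following property. If $E\subset\ell_1^n$ is $C$-isomorphic to a Hilbert space, and $\ell_1^n/E$ is $C$-isomorphic to a subspace of $L_1$, then $\dim E\le c^{-1}n^{1-c}$.
\end{thm}
\pf It suffices to treat real scalars. Choose a matrix $T:\ell_1^n\to\ell_1^{n'}$ without zero rows such that
$$\|Tx\|_1\le\dist(x,E)\le2C\|Tx\|_1.$$
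Below, $A\ge1$ is a large enough constant that depends only on $C$. For a vector $f$ with positive entries of sum at most $1$, put
$$|x|_f=\Big(\sum_ix_i^2/f_i\Big)^{1/2}\ge\|x\|_1.$$
Apply the two facts above to the adjoint of the inclusion $E\subset\ell_1^n$, and average the Pietsch measure with the uniform measure. This gives a probability vector $f^0$, with entries at least $1/(2n)$, such that $|x|_{f^0}\le A\|x\|_1$ on $E$.

Let $g$ be a positive vector of length $n'$ and sum at most $1$. For $\phi\in E^\perp$, put
$$p_g(\phi)=\sup\{\langle\phi,x\rangle:\ |Tx|_g\le1\}.$$
We claim that some probability vector $f$ satisfies
\begin{equation}\label{pietsch}
p_g(\phi)^2\le A^2\sum_if_i\phi(i)^2\qquad(\phi\in E^\perp).
\end{equation}
By Pietsch's theorem it is enough to prove, for finite families $(\phi_k)$ in $E^\perp$, that
$$\sum_kp_g(\phi_k)^2\le A^2\max_i\sum_k\phi_k(i)^2.$$
For this we use a lifting argument of Bourgain and Pisier (see \cite{pis}). Choose $x_k$ with
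$$\sum_k|Tx_k|_g^2=1,\qquad\sum_k\langle\phi_k,x_k\rangle=\Big(\sum_kp_g(\phi_k)^2\Big)^{1/2}.$$
For each choice of signs $\sigma$, pick $z(\sigma)\in\sum\sigma_kx_k+E$ of least norm, in such a way that $z$ is odd. In the norm of $L_2(\ell_1^n)$ we have $\|z\|\le2C$. Write $z=z'+z''$, where $z'=\sum\sigma_kz_k$ is the Walsh part of degree one. Then $z_k\in x_k+E$, while $z''$ takes values in $E$ and has only Walsh terms of degree at least $3$.

The noise operator, which multiplies the terms of degree $j$ by $\rho^j$, is a contraction on $L_2(\ell_1^n)$ for $0<\rho<1$. Since $E$ is $C$-isomorphic to a Hilbert space,
$$\rho\|z'\|\le\|z\|+C\rho^3\|z''\|\le\|z\|+C\rho^3(\|z\|+\|z'\|).$$
Taking $\rho^2=1/(2C)$ bounds $\|z'\|$ in terms of $C$. Khintchine's inequality then gives $\sum_i(\sum_kz_k(i)^2)^{1/2}\le A$. Since $\langle\phi_k,x_k\rangle=\langle\phi_k,z_k\rangle$, the claim follows from Cauchy--Schwarz.

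Let $\mathcal K$ be the set of probability vectors $f\ge f^0/2$. For $f\in\mathcal K$ put $g_j=\sum_i|T_{ji}|f_i$. This vector is positive and has sum at most $1$. Assign to $f$ the set of those $f'\in\mathcal K$ for which
$$p_g(\phi)^2\le2A^2\sum_if'_i\phi(i)^2\qquad(\phi\in E^\perp).$$
This set is convex, and it is nonempty by \eqref{pietsch}. The assignment has closed graph, because $p_g(\phi)$ is continuous in $g$. By Kakutani's theorem it has a fixed point $f$. For this $f$ and its $g$, duality gives
$$\inf_{y\in E}|x-y|_f\le\sqrt2A\,|Tx|_g.$$
Cauchy--Schwarz and the definition of $g$ give $|Tx|_g\le|x|_f$.

The adjoint of $T$ for these two Hilbert norms is $T^\sharp=\diag(f)\,T^t\diag(g)^{-1}$, and its $\ell_1$ operator norm is $1$. So $M=I-T^\sharp T$ has $\ell_1$ operator norm at most $2$. For $|\cdot|_f$ it is self-adjoint, it is the identity on $E$, and its spectrum on the orthogonal complement of $E$ lies in $[0,1-\gamma]$, where $\gamma=1/(2A^2)$.

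Let $P$ be the $|\cdot|_f$-orthogonal projection onto $E$. The unit vectors $e_i$ satisfy $|e_i|_f\le2\sqrt n$. So, for every integer $t\ge0$,
$$\|Pe_i\|_1\le\|M^te_i\|_1+|(M^t-P)e_i|_f\le2^t+2\sqrt n\,e^{-\gamma t}.$$
The vectors $\sqrt{f_i}\,e_i$ form an orthonormal basis, and hence
$$\dim E=\sum_if_i|Pe_i|_f^2\le2A^2\max_i\|Pe_i\|_1^2.$$
With $t=\lfloor\frac14\log_2n\rfloor$, the right side is $O(A^2n^{1-\gamma/2})$. \qed

The Euclidean hypothesis is used in an essential way in this proof. If $E$ is only required to be the kernel of a uniformly Tauberian operator satisfying (iii), then Theorem \ref{main} still gives dimension $n^{1-\e}$. We do not know whether proportional dimension is possible in that case.

\end{document}
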